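\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,array}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\textup{Id}}
\newcommand{\End}{\textup{End}}
\newcommand{\Mer}{\textup{Mer}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\K}{\mathsf{K}}
\DeclareMathOperator{\Tr}{Tr}

\title[Exchange relations and boundary transfer matrices]{Exchange relations and interpolants of boundary transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short self-contained proof is given of Vlaar's theorem that the values of Sklyanin's boundary transfer matrix at the inhomogeneities and their inverses commute, and are proportional to the boundary scattering matrices and their inverses.
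The transfer matrix is evaluated only at the first site of the chain.
That evaluation also yields the commutativity, without Cherednik's consistency theorem, the dual reflection equation or Sklyanin's commutativity argument.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Knizhnik-Zamolodchikov (qKZ) equations are difference equations that link integrable models to the representation theory of quantum affine algebras \cite{FR}.
Their versions for systems with two reflecting ends belong to Cherednik's theory for affine root systems \cite{Ch}.
For a periodic chain, Gaudin \cite[Ch.\ 10]{Ga} found that the transfer matrix, evaluated at an inhomogeneity, becomes a scattering matrix, that is, a qKZ transport matrix with trivial shift.
Vlaar \cite[Thm.\ 3.13]{V} proved the corresponding theorem for reflecting chains with a general regular R-matrix.
This note gives a simpler proof of that theorem.
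We first recall the two objects which it compares.

\subsection{Boundary scattering matrices}

Let $V$ be a finite-dimensional complex vector space and $P$ the flip of $V \otimes V$.
Let $R(x) \in \End(V^{\otimes 2})$ be a meromorphic solution of the Yang-Baxter equation (YBE) which is regular:
\begin{gather}
\label{YBE} R_{12}(x/y) R_{13}(x) R_{23}(y) = R_{23}(y) R_{13}(x) R_{12}(x/y), \\
\label{reg} R(1) \propto P.
\end{gather}
The ends of the chain carry meromorphic matrices $K^\pm(x) \in \End(V)$.
Parts of the theorem require boundary unitarity and the left and right reflection equations (LRE, RRE):
\begin{gather}
\label{Kunit} K^\pm(x) K^\pm(x^{-1}) \propto \Id, \\
\label{LRE} R_{12}(x/y) K^+_1(x) R_{21}(xy) K^+_2(y) = K^+_2(y) R_{12}(xy) K^+_1(x) R_{21}(x/y), \\
\label{RRE} R_{21}(x/y) K^-_1(x) R_{12}(xy) K^-_2(y) = K^-_2(y) R_{21}(xy) K^-_1(x) R_{12}(x/y).
\end{gather}
For $\bm z \in (\C^\times)^N$, the boundary qKZ transport matrices with shift parameter $1$ are the following operators on $V^{\otimes N}$:
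\begin{equation} \label{A}
\begin{aligned}
\ca A_i(\bm z;1) ={}& R_{i\,i-1}(\tfrac{z_i}{z_{i-1}}) \cdots R_{i1}(\tfrac{z_i}{z_1}) \, K^+_i(z_i) \\
& \cdot R_{1i}(z_1z_i) \cdots R_{i-1\,i}(z_{i-1}z_i) \, R_{i+1\,i}(z_{i+1}z_i) \cdots R_{Ni}(z_Nz_i) \\
& \cdot K^-_i(z_i) \, R_{Ni}(\tfrac{z_N}{z_i})^{-1} \cdots R_{i+1\,i}(\tfrac{z_{i+1}}{z_i})^{-1}.
\end{aligned}
\end{equation}

\subsection{Boundary transfer matrices}

Sklyanin's transfer matrix \cite{Sk} is a trace over an auxiliary copy of $V$, labelled $0$:
\begin{equation} \label{T}
\ca T(x;\bm z) = \Tr_0 K'_0(x) R_{01}(\tfrac{1}{xz_1})^{-1} \cdots R_{0N}(\tfrac{1}{xz_N})^{-1} K^-_0(x) R_{0N}(\tfrac{x}{z_N}) \cdots R_{01}(\tfrac{x}{z_1}).
\end{equation}
As in \cite{V} (cf.\ \cite[Remark 2]{Sk}), the matrix $K'$ is obtained from $K^+$ by
\begin{equation} \label{Kprime}
K'_1(x) = \Tr_0 K^+_0(x) P_{01} \tilde R_{01}(x^2), \qquad \tilde R(x) = ((R(x)^{t_1})^{-1})^{t_1}.
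\end{equation}
This definition presupposes that $R(x)^{t_1}$ is generically invertible.

\subsection{The connection and its earlier proofs}

The theorem, stated below as Thm.\ \ref{thm:main}, has three parts: $\ca T(z_i;\bm z) \propto \ca A_i(\bm z;1)$, $\ca T(z_i^{-1};\bm z) \propto \ca A_i(\bm z;1)^{-1}$, and the commutativity of these \emph{interpolants}.
In \cite{V} the first part is obtained by rearranging the whole product \eqref{T}, and the second is left to a similar calculation.
For the six-vertex model see also \cite{SV,HL}.

Most of the work lies in the third part, for which \cite{V} offers two routes.
One quotes Cherednik's consistency theorem \cite[Prop.\ 3.9]{V}; the underlying calculation in the affine braid group is written out in \cite[Prop.\ 2.1]{IKT}.
The other shows by a long calculation that $K'$ solves a dual reflection equation \cite[Lemma 3.12, App.\ B]{V}, see also \cite[App.\ A]{KM}, and then uses Sklyanin's argument with two auxiliary spaces \cite[Thm.\ 2.4]{V}.

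We use neither route.
Our tools are the \emph{exchange relations}, which describe how the transfer matrix changes when inhomogeneities are permuted or inverted.
They are familiar from loop models \cite{DF}, \cite[Sec.\ 3.2]{GPS}.
The closest earlier work is by Cantini, Garbali, de Gier and Wheeler \cite[Sec.\ 2.2]{CGGW}.
For the exclusion process they record the interpolants and the exchange relations in the bulk and at both ends, and note that the dual K-matrix can be moved to the opposite end of the chain; they obtain commutativity by Sklyanin's method.
We claim no novelty for the exchange relations, or for the usual device of reducing a statement to one site with their help.

The exchange relation at the left end is the only one that is not evident, since \eqref{T} contains $K'$ rather than $K^+$.
The point of this note is that the case of it needed for commutativity follows in one line from the evaluation at the first site (Lemma \ref{lem:first}).
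Thus one evaluation serves all three parts of the theorem.

\subsection{Outline}

Section \ref{sec:exchange} sets up the exchange relations, and Section \ref{sec:main} proves the theorem.
Section \ref{sec:revisited}, which the theorem does not need, strengthens the commutativity statement, and Section \ref{sec:outlook} comments on the scope of the method.
Two elementary identities for $R$ are proved in Appendix \ref{sec:app}.
No proof below relies on a cited result.

\subsection{Notation and conventions}

We write $\Mer(V)$ for the meromorphic $\End(V)$-valued functions of one variable, and $\Mer(V)^\times$ for the generically invertible ones.
Subscripts indicate tensor factors and $t_1$ is transposition in the first factor.
Identities are identities of meromorphic functions, and $\propto$ means equality up to a scalar meromorphic factor which is not identically zero.

Conditions \eqref{YBE}, \eqref{reg} and \eqref{Kprime} are in force throughout.
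Rescaling $R$ by a nonzero constant only rescales $K'$, $\ca T$ and $\ca A_i$, so we assume $R(1)=P$.
The substitutions $x=z_i^{\pm1}$ below are legitimate for generic $\bm z$, because the only factor whose argument becomes constant is $R(1)^{\pm 1}$.

\section{Exchange relations} \label{sec:exchange}

\subsection{Local relations}

By Appendix \ref{sec:app} there is a scalar function $\rho$ with $\rho(1)=1$ such that
\begin{equation} \label{unit}
R_{12}(x) R_{21}(x^{-1}) = \rho(x) \, \Id,
\end{equation}
and \eqref{Kprime} is inverted by
\begin{equation} \label{Kplus}
K^+_1(x) = \Tr_0 K'_0(x) P_{01} R_{01}(x^2).
\end{equation}

We absorb spectral parameters into subscripts, in the spirit of the R-matrices labelled by roots in \cite{Ch}.
A \emph{letter} is a symbol $k$ or $\bar k$ with $0 \le k \le N$, and $\bar{\bar k}=k$.
Both letters have \emph{site} $|k|=|\bar k|=k$.
Their parameters are $z_k$ and $z_{\bar k}=z_k^{-1}$, where $z_0=x$.
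Put
\[ \R_{ab} = R_{|a|\,|b|}(z_a/z_b), \qquad \K^\pm_a = K^\pm_{|a|}(z_a). \]
For letters $a,b,c$ at distinct sites, \eqref{unit} gives $\R_{ab}\R_{ba} \propto \Id$, and the YBE, LRE and RRE read
\begin{align}
\label{Y} \R_{ab} \R_{ac} \R_{bc} &= \R_{bc} \R_{ac} \R_{ab}, \\
\label{L} \K^+_a \, (\R_{b \bar a} \K^+_b \R_{\bar a \bar b}) &= (\R_{ba} \K^+_b \R_{a \bar b}) \, \K^+_a, \\
\label{Rr} \K^-_a \, (\R_{a \bar b} \K^-_b \R_{ba}) &= (\R_{\bar a \bar b} \K^-_b \R_{b \bar a}) \, \K^-_a.
\end{align}

\subsection{Rearranging the chain}

A \emph{word} is a possibly empty sequence $w=w_1 \cdots w_n$ of letters at distinct nonzero sites.
For a letter $a$ at a site not occurring in $w$, put
\[
\ca U_a^w = \R_{w_1 \bar a} \cdots \R_{w_n \bar a} \, \K^-_a \, \R_{a w_n} \cdots \R_{a w_1},
\qquad
\ca T_w(x) = \Tr_0 K'_0(x) \, \ca U_0^w.
\]
By \eqref{unit},
\begin{equation} \label{norm}
\ca T_{12 \cdots N}(x) = \rho(xz_1) \cdots \rho(xz_N) \, \ca T(x;\bm z).
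\end{equation}
The scalar factor is finite and nonzero at $x=z_i^{\pm1}$ for generic $\bm z$.

\begin{lem} \label{lem:exchange}
For every word $uabv$, where $a,b$ are letters,
\begin{equation} \label{bulk}
\R_{ab} \, \ca T_{uabv}(x) = \ca T_{ubav}(x) \, \R_{ab}.
\end{equation}
If the RRE holds, then for every word $aw$,
\begin{equation} \label{right}
\ca U_a^w \, \ca T_{aw}(x) = \ca T_{\bar a w}(x) \, \ca U_a^w.
\end{equation}
\end{lem}

\begin{proof}
The sites of $a$ and $b$ occur in $\ca U_0^{uabv}$ only in the blocks $\R_{a \bar 0} \R_{b \bar 0}$ and $\R_{0b} \R_{0a}$.
By \eqref{Y}, passing $\R_{ab}$ through either block reverses it.
This gives \eqref{bulk}.

The site of $a$ occurs in $\ca U_0^{wa}$ only in the block $\R_{a \bar 0} \K^-_0 \R_{0a}$, so \eqref{Rr} gives $\K^-_a \ca T_{wa}(x) = \ca T_{w \bar a}(x) \K^-_a$.
Now pass the factors of $\ca U_a^w$ through $\ca T_{aw}(x)$, starting with the rightmost.
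The word changes as $aw \to wa \to w \bar a \to \bar a w$, which gives \eqref{right}.
\end{proof}

By \eqref{bulk}, reordering a word conjugates $\ca T_w(x)$ by an operator independent of $x$.
In particular, let $\hat\imath$ be the word $12 \cdots N$ with $i$ omitted. Then
\begin{equation} \label{front}
\ca T_{12 \cdots N}(x) = G_i \, \ca T_{i \hat\imath}(x) \, G_i^{-1}, \qquad G_i = \R_{i\,i-1} \cdots \R_{i1}.
\end{equation}

\section{Interpolants and scattering matrices} \label{sec:main}

\subsection{The periodic chain}

As an illustration, let $T_w(x) = \Tr_0 D_0 \R_{0 w_n} \cdots \R_{0 w_1}$ with $D \in \End(V)$.
Relations \eqref{bulk} and \eqref{front} hold for $T_w$ with the same proof.
At $x=z_i$ the last factor in $T_{i \hat\imath}(x)$ is a flip, so $T_{i \hat\imath}(z_i) = D_i \R_{iN} \cdots \R_{i\,i+1} G_i$.
Conjugation by $G_i$ gives Gaudin's formula $T_{12 \cdots N}(z_i) = G_i D_i \R_{iN} \cdots \R_{i\,i+1}$.

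\subsection{The reflecting chain}

Again we evaluate at the first site.

\begin{lem} \label{lem:first}
For every word $av$,
\begin{equation} \label{first}
\ca T_{av}(z_a) = \K^+_a \, \ca U_a^v, \qquad \ca T_{\bar a v}(z_a) = \ca U_a^v \, \K^+_a.
\end{equation}
If the LRE holds, then for every word $abv$,
\begin{equation} \label{left}
\K^+_a \, \ca T_{\bar a b v}(z_b) = \ca T_{abv}(z_b) \, \K^+_a.
\end{equation}
\end{lem}

\begin{proof}
Let $k=|a|$ and $x=z_a$.
Since $R(1)=P$,
\begin{align*}
\ca U_0^{av} &= R_{k0}(x^2) \, \ca U_0^v \, P_{0k} = P_{0k} R_{0k}(x^2) \, \ca U_a^v, \\
\ca U_0^{\bar a v} &= P_{0k} \, \ca U_0^v \, R_{0k}(x^2) = \ca U_a^v \, P_{0k} R_{0k}(x^2).
\end{align*}
As $\ca U_a^v$ acts trivially at site $0$, \eqref{first} follows from \eqref{Kplus}.

By \eqref{bulk} and \eqref{first},
\[
\ca T_{abv}(z_b) = \R_{ba} \, \ca T_{bav}(z_b) \, \R_{ba}^{-1}
= \R_{ba} \K^+_b \, \ca U_b^{av} \, \R_{ba}^{-1}
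= (\R_{ba} \K^+_b \R_{a \bar b}) \, \ca U_b^v,
\]
and likewise with $\bar a$ in place of $a$.
Since $\K^+_a$ commutes with $\ca U_b^v$, \eqref{left} follows from \eqref{L}.
\end{proof}

\subsubsection{The main theorem}

\begin{thm}[{\cite[Thm.\ 3.13]{V}}] \label{thm:main}
Suppose that $R \in \Mer(V^{\otimes 2})^\times$ satisfies \eqref{YBE} and \eqref{reg}, and let $K^\pm \in \Mer(V)$.
Define $\ca A_i$, $\ca T$ and $K'$ by \eqref{A}, \eqref{T} and \eqref{Kprime}.
The following hold for generic $\bm z$ and all $1 \le i,j \le N$.
\begin{enumerate}
\item[(i)] $\ca T(z_i;\bm z) \propto \ca A_i(\bm z;1)$.
\item[(ii)] If \eqref{Kunit} holds, then $\ca T(z_i^{-1};\bm z) \propto \ca A_i(\bm z;1)^{-1}$.
\item[(iii)] If moreover \eqref{LRE} and \eqref{RRE} hold, then $[\ca T(z_i^{\pm1};\bm z),\ca T(z_j^{\pm1};\bm z)]=0$ for each of the four choices of signs.
\end{enumerate}
\end{thm}

\begin{proof}
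By \eqref{norm} we may replace $\ca T(x;\bm z)$ by $\ca T_{12 \cdots N}(x)$.

(i) By \eqref{front} and \eqref{first}, $\ca T_{12 \cdots N}(z_i) = G_i \K^+_i \, \ca U_i^{\hat\imath} \, G_i^{-1}$.
Here $G_i^{-1}$ cancels the last $i-1$ factors of $\ca U_i^{\hat\imath}$.
What remains is \eqref{A} up to a scalar, because $\R_{ik} \propto \R_{ki}^{-1}$.

(ii) By \eqref{first} with $a=i$ and with $a=\bar\imath$,
\[
\ca T_{i \hat\imath}(z_i) \, \ca T_{i \hat\imath}(z_i^{-1}) = \K^+_i \, \ca U_i^{\hat\imath} \; \ca U_{\bar\imath}^{\hat\imath} \, \K^+_{\bar\imath} \propto \Id,
\]
since the factors cancel in pairs from the middle outwards by $\R_{ab}\R_{ba} \propto \Id$ and $\K^\pm_i \K^\pm_{\bar\imath} \propto \Id$.
Now conjugate by $G_i$ and use (i).

(iii) By (i) and (ii) it suffices to treat $z_i$ and $z_j$ with $i \ne j$.
By \eqref{bulk} we may reorder the word $12 \cdots N$ as $ijv$.
Then \eqref{right} and \eqref{left} give
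\[
\K^+_i \, \ca U_i^{jv} \; \ca T_{ijv}(z_j)
= \K^+_i \, \ca T_{\bar\imath jv}(z_j) \; \ca U_i^{jv}
= \ca T_{ijv}(z_j) \; \K^+_i \, \ca U_i^{jv},
\]
and $\K^+_i \, \ca U_i^{jv} = \ca T_{ijv}(z_i)$ by \eqref{first}.
\end{proof}

By continuity, (iii) extends to every $\bm z$ at which both interpolants are holomorphic.
The table compares the ingredients of the two proofs; both also use \eqref{unit} and \eqref{Kplus}.

\begin{center}
\small
\begin{tabular}{|c|m{54mm}|m{48mm}|}
\hline
Part & In \cite{V} & Here \\
\hline
(i) & Rearrangement of \eqref{T} at the $i$-th site & Evaluation at the first site, then conjugation \\
\hline
(ii) & A second such rearrangement & The same evaluation \\
\hline
(iii) & Cherednik's theorem, or the dual reflection equation and Sklyanin's argument & The same evaluation, with one use of each reflection equation \\
\hline
\end{tabular}
\end{center}

\section{Commutativity revisited} \label{sec:revisited}

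The special case \eqref{left} of the left exchange relation implies the general one.
This frees one spectral parameter in Thm.\ \ref{thm:main}(iii) and removes the assumption of boundary unitarity.
In \cite{V} the resulting statement comes from the dual reflection equation and Sklyanin's argument.

\begin{prop} \label{prop:general}
If the LRE and the RRE hold, then $[\ca T(x;\bm z),\ca T(z_i^{\pm1};\bm z)]=0$ for all $i$ and generic $x,\bm z$.
\end{prop}

\begin{proof}
We claim that for every word $av$,
\begin{equation} \label{leftgeneral}
\K^+_a \, \ca T_{\bar a v}(x) = \ca T_{av}(x) \, \K^+_a.
\end{equation}
Fix generic $x$ and $z_a$.
The difference of the two sides is obtained by applying the linear map
\[
\Delta(X) = \K^+_a \Tr_0 \bigl( K'_0(x) \R_{\bar a \bar 0} X_0 \R_{0 \bar a} \bigr) - \Tr_0 \bigl( K'_0(x) \R_{a \bar 0} X_0 \R_{0a} \bigr) \K^+_a, \qquad X \in \End(V),
\]
to the auxiliary tensor factor of $\ca U_0^v$.
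So it suffices to show that $\Delta=0$.

The map $\Delta$ depends neither on $N$ nor on $K^-$.
We may therefore test it on a two-letter word $ab$ with $z_b=x$ and $K^-=\Id$.
There $\ca U_0^b = PR(x^2)$, and \eqref{left} says that $(\Delta \otimes \Id)(PR(x^2))=0$.
Each matrix entry of $\Delta(X)$ equals $\Tr(YX)$ for some $Y \in \End(V)$ independent of $X$, and we have just shown that $\Tr_0 Y_0 P_{01} R_{01}(x^2)=0$.
By Lemma \ref{lem:inverse}, $Y=0$.
This proves \eqref{leftgeneral}.

By \eqref{right} and \eqref{leftgeneral}, both $\K^+_i \ca U_i^{\hat\imath}$ and $\ca U_{\bar\imath}^{\hat\imath} \K^+_{\bar\imath}$ commute with $\ca T_{i \hat\imath}(x)$.
By \eqref{first} these operators are $\ca T_{i \hat\imath}(z_i^{\pm1})$.
Now apply \eqref{front} and \eqref{norm}.
\end{proof}

\section{Outlook} \label{sec:outlook}

We have not reproved the consistency of the boundary qKZ equations for a general shift, nor the commutativity of transfer matrices with both spectral parameters free.
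Neither is part of Thm.\ \ref{thm:main}.
Lemma \ref{lem:first} identifies the auxiliary space with only one site at a time, so the method may also suit chains with unequal local state spaces, a question raised in \cite[Sec.\ 5]{V}.

\appendix

\section{Two identities in tensor products} \label{sec:app}

Both identities are known (see \cite[Sec.\ 3.1 and Lemma 3.11]{V}).

\begin{lem}
Unitarity \eqref{unit} holds, with $\rho(1)=1$.
\end{lem}

\begin{proof}
Put $F(y)=R_{12}(y)R_{21}(y^{-1})$.
Setting $x=1$ in \eqref{YBE} and moving $P_{13}$ to the right gives $F(y^{-1}) \otimes \Id_V = \Id_V \otimes F(y)$.
Hence $F(y^{-1})$ acts trivially in its first tensor factor and $F(y)$ in its second.
This holds for all generic $y$, so $F$ is scalar.
Finally, $F(1)=P^2=\Id$.
\end{proof}

For $X \in \End(V^{\otimes 2})$ define $\Phi_X \colon \End(V) \to \End(V)$ by $\Phi_X(Y)_1 = \Tr_0 Y_0 P_{01} X_{01}$.

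\begin{lem} \label{lem:inverse}
For generic $x$ the maps $\Phi_{R(x)}$ and $\Phi_{\tilde R(x)}$ are mutually inverse.
In particular, \eqref{Kprime} implies \eqref{Kplus}.
\end{lem}

\begin{proof}
From $Y_0 P_{01} A_0 B_1 = A_1 P_{01} Y_1 B_1$ and $\Tr_0 P_{01}=\Id$ we get $\Phi_{A \otimes B}(Y)=AYB$.
Thus $\Phi_{A \otimes B} \Phi_{C \otimes D} = \Phi_{AC \otimes DB}$, and by bilinearity $\Phi_X \Phi_Z = \Phi_{(Z^{t_1} X^{t_1})^{t_1}}$.
For $X=R(x)$ and $Z=\tilde R(x)$ the right-hand side is the identity map.
This suffices, as $\End(V)$ is finite-dimensional.
\end{proof}

\end{document}
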